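# A short proof of Kosz's theorem on maximal operators between Lorentz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosz determined the possible shapes of the set of pairs $(1/q,1/r)$ for which the centered Hardy–Littlewood maximal operator of a metric measure space maps $L^{p,q}$ boundedly to $L^{p,r}$. We give a short, self-contained proof. The main step realizes an arbitrary nonnegative matrix with finitely supported rows and columns as a maximal operator, up to harmless terms. It uses only Hölder's inequality and a variance computation. We also answer Kosz's question about which boundary points can belong to the set.

## 1. Introduction

Let $X$ be a metric space with a Borel measure $\mu$. Let $Mf(x)$ be the supremum of the averages of $|f|$ over open balls centered at $x$. As in [K1], the average over a ball of measure $0$ or $\infty$ is $0$.

Fix $1<p<\infty$. For $q,r\in[1,\infty]$ we always write $u=1/q$ and $v=1/r$. Put
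$$\Omega(X)=\{(u,v)\in[0,1]^2: M\colon L^{p,q}(X)\to L^{p,r}(X)\text{ is bounded}\},$$
$$\Delta=\{(u,v)\in[0,1]^2: v\le u\}.$$
Call $W\subset[0,1]^2$ *monotone* if $(u,v)\in W$ implies $[u,1]\times[0,v]\subset W$.

We make one standing convention explicit:

**(S)** Every ball of finite measure is contained in $\operatorname{supp}\mu$ up to a null set.

This holds in every separable space, and in every space at all unless real-valued measurable cardinals exist. The arXiv version of [K1] uses it tacitly in Remark 2, and the journal version is stated under mild assumptions on $\mu$. Section 7 explains why some such convention is needed.

**Theorem 1 (Kosz [K1, Theorem 1]).**

(a) *For every $X$, either $\Omega(X)$ is $\emptyset$ or $[0,1]^2$, or its boundary relative to $[0,1]^2$ is*
$$\{\delta\}\times\big[0,\lim_{u\to\delta}F(u)\big]\ \cup\ \{(u,F(u)):\delta<u\le1\},\tag{1}$$
*where $\delta\in[0,1]$ and $F\colon[\delta,1]\to[0,1]$ is concave and nondecreasing, with $F(u)\le u$. For $\delta=1$ the limit means $F(1)$.*

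(b) *For every such $F$ there is a space $X$ with $\Omega(X)=\{(u,v)\in[0,1]^2:u\ge\delta,\ v\le F(u)\}$.*

### The known proof

The only earlier proof I know is Kosz's; see also [K3, Chapter 4 and Appendix]. Results with only one varying exponent appeared in [K2].

For (b), Kosz builds finite test spaces from four integer sequences subject to six growth and divisibility conditions. He estimates their maximal operators in four lemmas and glues them into composite spaces by a theorem from [K2]. He then combines the composite spaces, treating discontinuous $F$ separately. For (a), he proves an interpolation theorem, either from abstract interpolation theory or by adapting Zygmund's proof of the off-diagonal Marcinkiewicz theorem.

### What is new

We replace the test spaces and both rounds of gluing by one construction, which proves the following.

**Theorem 2.** *Let $\alpha=(\alpha_{kj})_{k,j\ge1}$ be a nonnegative matrix with finitely many nonzero entries in each row and each column. There is a countable nondoubling space $X$ of finite measure such that*
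$$\Omega(X)=\{(u,v)\in\Delta:\ \alpha\colon\ell^q\to\ell^r\text{ is bounded}\}.$$

The idea is that a random set of density $g$ acts like the weight $g$, and such a set can be made into a ball. Theorem 1(b) then follows from a block diagonal matrix, by one formula valid for all $F$. In part (a), Hölder's inequality replaces the interpolation theorem.

Sections 2–5 contain the whole proof of Theorem 1 and use no result from [K1–K3].

Theorem 1 does not say which boundary points can belong to $\Omega(X)$. Kosz raises this question at the end of [K1, Section 6] and suggests that it is very difficult. We answer it in Section 6.

**Theorem 3.** *The sets $\Omega(X)$ are exactly $[0,1]^2$ and the convex monotone $F_\sigma$ subsets of $\Delta$.*

### Borrowed ideas

Metrics with nonzero values $1$ and $2$ are used in Kosz's examples, which develop an idea of Stempak [S]. The test functions in §3.2, the block norms in Lemma 5 and the coefficients $n,n^2$ in Section 5 have counterparts in [K1, Remark 2, Lemma 4, Lemma 6]. The factorization in §3.1 is Calderón's product method [C]. Step 5 of Section 4 is a weak form of the Hausdorff–Young inequality for bounded orthogonal systems. For the analogous classification problem for linear operators on Lebesgue spaces, see [Ri].

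## 2. Lorentz spaces

Implicit constants may depend on the exponents and the space, but not on functions or sequences. A prime on an exponent denotes the conjugate exponent. Since $Mf=M|f|$, we test boundedness on $f\ge0$ only.

Let $f^*(\tau)=\inf\{\lambda\ge0:\mu(|f|>\lambda)\le\tau\}$ be the decreasing rearrangement. Recall that $\mu(|f|>f^*(\tau))\le\tau$ and $\int_E|f|\le\int_0^{\mu(E)}f^*$ (see [BS, Chapter 2]). As $f^*$ is nonincreasing, the usual Lorentz quasi-norm is equivalent to
$$\|f\|_{p,q}:=\|\hat f\|_{\ell^q(\mathbb Z)},\qquad \hat f(n)=2^{n/p}f^*(2^n).$$
This is the quasi-norm we use. It decreases in $q$, so **$\Omega(X)$ is monotone**.

The bounds $f^*(\tau)\le\tau^{-1/t}\|f\|_t$ and $f^*(\tau)\lesssim\tau^{-1/p}\|f\|_{p,q}$ give the familiar embeddings
$$\|f\|_s\lesssim\|f\|_{p,q}\lesssim\|f\|_t\qquad\text{if }\mu(X)<\infty\text{ and }1\le s<p<t.\tag{2}$$

**Lemma 4.** *Let $(E_n)_{n\in\mathbb Z}$ be disjoint Borel sets with $\mu(E_n)\le2^n$. For a sequence $a\ge0$ put $Ja=\sum_n a_n2^{-n/p}\mathbf 1_{E_n}$. Then:*

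(i) $\|Ja\|_{p,q}\lesssim\|a\|_q$.

(ii) $\|Ja\|_{p,q}\approx\|a\|_q$, *provided $\mu(E_n)>2^{n-1}$ whenever $a_n>0$.*

(iii) $\big\|\big(2^{-n/p'}\int_{E_n}|f|\big)_n\big\|_q\lesssim\|f\|_{p,q}$ *for every $f$.*

*Proof.* The set $\bigcup_{m<n}E_m$ has measure at most $2^n$, so
$$\widehat{Ja}(n)\le\sum_{i\ge0}2^{-i/p}a_{n+i}.$$
Splitting $\int_0^{2^n}f^*$ dyadically gives
$$2^{-n/p'}\int_{E_n}|f|\le\sum_{i\ge1}2^{-i/p'}\hat f(n-i).$$
Taking $\ell^q$ norms proves (i) and (iii). Under the hypothesis of (ii) we also have $\widehat{Ja}(n-1)\ge2^{-1/p}a_n$. ∎

## 3. Proof of Theorem 1(a)

### 3.1. The set $\Omega(X)$ is convex

Let $(u_i,v_i)=(1/q_i,1/r_i)\in\Omega(X)$ for $i=0,1$, and let $(u,v)=(1-\theta)(u_0,v_0)+\theta(u_1,v_1)$ with $0<\theta<1$. For a nonzero $f\ge0$ in $L^{p,q}$ put
$$E_n=\{f^*(2^n)<f\le f^*(2^{n-1})\},\qquad a_n=2^{n/p}f^*(2^{n-1}).$$
These sets are disjoint, satisfy $\mu(E_n)\le 2^n$, and cover $\{f>0\}$ up to a null set. Thus $f\le Ja$ a.e. Normalize $f$ so that $\|a\|_q=2^{1/p}\|f\|_{p,q}=1$.

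Put $f_i=J(a^{u_i/u})$, with the conventions $0/0=1$ and $0^0=1$. Since $\|a^{u_i/u}\|_{q_i}=1$, Lemma 4(i) gives $\|Mf_i\|_{p,r_i}\lesssim1$.

We have $Ja=f_0^{1-\theta}f_1^\theta$, so Hölder's inequality on each ball gives
$$Mf\le(Mf_0)^{1-\theta}(Mf_1)^\theta\quad\text{a.e.}$$
Both inequalities $Mf_i\le(Mf_i)^*(2^n)$ hold outside a set of measure at most $2^{n+1}$. Hence
$$\widehat{Mf}(n+1)\le2^{1/p}\,\widehat{Mf_0}(n)^{1-\theta}\,\widehat{Mf_1}(n)^\theta.$$
Hölder's inequality for sequences now gives $\|Mf\|_{p,r}\lesssim1$.

### 3.2. Either $\Omega(X)=[0,1]^2$ or $\Omega(X)\subset\Delta$

Let $Z$ be the set of points of $\operatorname{supp}\mu$ that are centers of balls of finite measure. By (S), every ball of finite measure lies in $Z$ up to a null set.

*Suppose $Z$ is finite.* Then each point of $Z$ has positive finite mass, so $\max_Z|f|\lesssim\|f\|_{p,q}$ (an empty maximum is $0$). Let $G$ be the set of centers of balls of positive finite measure. Then
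$$M\mathbf 1_Z=\mathbf 1_G,\qquad Mf\le\big(\max_Z|f|\big)\mathbf 1_G.$$
So $\Omega(X)$ is $[0,1]^2$ if $\mu(G)<\infty$, and is empty otherwise.

*Suppose $Z$ is infinite.* Like every infinite metric space, $Z$ has an infinite discrete subset. So $X$ contains infinitely many disjoint balls of positive finite measure. If their measures have infimum $0$, pass to a subsequence; otherwise form finite unions. Either way we obtain disjoint open sets $E_n$ with $2^{n-1}<\mu(E_n)\le2^n$, for all $n$ in an infinite set $I\subset\mathbb Z$.

Let $a\ge0$ be supported in $I$. Small balls show that $M(Ja)\ge Ja$ on each $E_n\cap\operatorname{supp}\mu$, hence a.e. by (S). If $(u,v)\in\Omega(X)$, Lemma 4(ii) gives $\|a\|_r\lesssim\|a\|_q$. Taking indicators of large finite subsets of $I$ yields $v\le u$.

### 3.3. The boundary

Suppose $\Omega=\Omega(X)$ is neither empty nor $[0,1]^2$. It is then a convex monotone subset of $\Delta$, and its projection to the $u$-axis is an interval with endpoints $\delta$ and $1$. On that interval,
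$$F(u)=\sup\{v:(u,v)\in\Omega\}$$
is concave and nondecreasing, with $F(u)\le u$. If $\delta<1$, define or redefine $F(\delta)=\lim_{u\downarrow\delta}F(u)$. This preserves the three properties and makes $F$ continuous on $[\delta,1]$.

The closure of $\Omega$ is $\{u\ge\delta,\ v\le F(u)\}$, and $\Omega$ contains the relatively open set $\{u>\delta,\ v<F(u)\}$. The difference of these two sets is (1). Each point of (1) is approached, from above or from the left, by points of $[0,1]^2\setminus\Omega$; at $(1,1)$ and when $\delta=0$ this uses $\Omega\subset\Delta$. So (1) is the boundary. ∎

## 4. Proof of Theorem 2

**Step 1: normalization.** We may assume that
$$\sum_j\alpha_{kj}2^{(k-j)/p}=1\qquad\text{for every }k.\tag{3}$$
Indeed, choose $n_1<n_2<\cdots$ with $\alpha_{kj}2^{(k-n_j)/p}\le2^{-j}$ for all $k,j$. Insert zero columns so that column $j$ moves to position $n_j$. The sums in (3) are now at most $1$, and adding numbers from $[0,1]$ to the diagonal makes them equal to $1$. For $q\le r$, neither operation affects boundedness from $\ell^q$ to $\ell^r$.

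**Step 2: the space.** Put $t=p+p'$, so that $t'<p<t$ and $t>2$. For each $k$ choose $w_k\in(0,1]$ so small that
$$g_{kj}:=w_k\,\alpha_{kj}\,2^{k/p+j/p'}\le1\qquad\text{for all }j,$$
and choose an integer $m_k\ge w_k^{-t^2}$. The space is $X=A\sqcup B$, where $A=\bigsqcup_{j\ge1}A_j$ and $B=\bigsqcup_{k\ge1}B_k$ are defined as follows.

* The set $B_k$ consists of $m_k$ points, each of mass $2^{-k}/m_k$.
* For each $j$, form a random subset of $B$ by including points independently, each point of $B_k$ with probability $g_{kj}$. As column $j$ is finitely supported, there are finitely many possible outcomes. The set $A_j$ has one point for each outcome of positive probability, with mass $2^{-j}$ times that probability.

Thus $\mu(A_j)=\mu(B_j)=2^{-j}$ and $\mu(A)=\mu(B)=1$. For $x\in B$, let $N(x)\subset A$ be the set of outcomes that contain $x$. By (3),
$$\mu(N(x))=\sum_j2^{-j}g_{kj}=w_k\ge\mu(\{x\})\qquad(x\in B_k).\tag{4}$$

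Two distinct points are at distance $1$ if both lie in $A$, or if one is $x\in B$ and the other lies in $N(x)$. Otherwise they are at distance $2$. The triangle inequality is automatic.

The space is nondoubling, because balls of radius $1$ have arbitrarily small measure while balls of radius $4$ equal $X$. Since $Z=X$ is infinite, §3.2 gives $\Omega(X)\subset\Delta$. From now on let $q\le r$, and let "bounded" for operators on $X$ mean bounded from $L^{p,q}$ to $L^{p,r}$.

**Step 3: only the sets $N(x)$ matter.** Put $g_k=\sum_jg_{kj}\mathbf 1_{A_j}$. Define $Tf=T_0f=0$ on $A$, and
$$Tf(x)=\frac1{w_k}\int_{N(x)}f\,d\mu,\qquad T_0f(x)=\frac1{w_k}\int fg_k\,d\mu\qquad(x\in B_k).$$
Every ball is a singleton, or is $\{x\}\cup N(x)$ with center $x\in B$, or contains $A$. So for $f\ge0$, (4) gives
$$\tfrac12Tf\le Mf\le f+Tf+\|f\|_1.$$
By (2) and $q\le r$, the operator $M$ is bounded if and only if $T$ is.

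**Step 4: $T_0$ is bounded if and only if $\alpha\colon\ell^q\to\ell^r$ is.** For $f\ge 0$ put $b_j=2^{j/p'}\int_{A_j}f$. Then
$$T_0f=\sum_k(\alpha b)_k\,2^{k/p}\,\mathbf 1_{B_k}.$$
Apply Lemma 4 first with $E_{-k}=B_k$ and then with $E_{-j}=A_j$, the other $E_n$ being empty. This gives
$$\|T_0f\|_{p,r}\approx\|\alpha b\|_r,\qquad\|b\|_q\lesssim\|f\|_{p,q}.$$
Moreover, every $b\ge0$ arises from $f=\sum_jb_j2^{j/p}\mathbf 1_{A_j}$, for which $\|f\|_{p,q}\approx\|b\|_q$. The claim follows.

**Step 5: $T-T_0$ is always bounded.** By (2), it suffices to show that $\|f\|_{t'}\le1$ implies $\|Tf-T_0f\|_t\le1$. Fix $k$, and for $x\in B_k$ put
$$\varphi_x=\mathbf 1_{N(x)}-g_k,\qquad c_x=\int f\varphi_x\,d\mu=w_k\,(Tf-T_0f)(x).$$
The functions $\varphi_x$ vanish off $A$ and satisfy $|\varphi_x|\le1$, so $|c_x|\le1$. On each probability space $(A_j,2^j\mu)$ they are independent with mean zero. Hence they are orthogonal in $L^2(X)$.

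The function $\psi=m_k^{-1}\sum_{x\in B_k}\operatorname{sgn}(c_x)\varphi_x$ therefore satisfies $|\psi|\le1$ and
$$\int|\psi|^t\,d\mu\le\int\psi^2\,d\mu\le\frac1{m_k}.$$
By Hölder's inequality and the choice of $m_k$,
$$\frac1{m_k}\sum_{x\in B_k}|c_x|^t\le\frac1{m_k}\sum_{x\in B_k}|c_x|=\int f\psi\,d\mu\le m_k^{-1/t}\le w_k^t.$$
This says that $\int_{B_k}|Tf-T_0f|^t\,d\mu\le2^{-k}$. Summing over $k$ proves the claim.

Steps 3–5 show that, for $q\le r$, $M$ is bounded if and only if $\alpha\colon\ell^q\to\ell^r$ is. ∎

## 5. Proof of Theorem 1(b)

Call an affine function $h(u,v)=av-bu+c$ *admissible* if $a,b\ge0$.

**Lemma 5.** *For every sequence $(h_i)$ of admissible functions there is a space $X$ as in Theorem 2 with*
$$\Omega(X)=\{(u,v)\in\Delta:\ \sup_ih_i(u,v)<\infty\}.$$

*Proof.* To $h=av-bu+c$ associate the matrix with $m=\lceil2^a\rceil$ rows, $n=\lceil2^b\rceil$ columns, and all entries equal to $2^c/n$. By Hölder's inequality, with equality for constant vectors, its norm from $\ell^q$ to $\ell^r$ is $2^cm^vn^{-u}$. This is within a factor $2$ of $2^{h(u,v)}$.

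Let $\alpha$ be block diagonal, with one such block for each $h_i$. For $q\le r$ its norm is the supremum of the norms of its blocks, because $\|\cdot\|_r\le\|\cdot\|_q$. Apply Theorem 2. ∎

Given $F$, let $F'_+$ be its right derivative. On $(\delta,1)$ it is finite, nonnegative and nonincreasing. Apply Lemma 5 to the countably many admissible functions
$$h_n=n\big(v-F(\delta)\big)-n^2(u-\delta),\qquad h_{n,s}=n\big(v-F(s)-F'_+(s)(u-s)\big),$$
where $n\ge1$ is an integer and $s\in\mathbb Q\cap(\delta,1)$. We have:

* $\sup_nh_n(u,v)<\infty$ exactly when $u>\delta$, or $u=\delta$ and $v\le F(\delta)$.
* If $u\ge\delta$ and $v\le F(u)$, then all $h_{n,s}(u,v)\le0$, by concavity.
* If $u>\delta$ and $v>F(u)$, choose a rational $s\in(\delta,u)$ so close to $u$ that $F'_+(s)(u-s)<v-F(u)$. Since $F(s)\le F(u)$, we get $h_{n,s}(u,v)\to\infty$ as $n\to\infty$.

So the supremum of the whole family is finite exactly when $u\ge\delta$ and $v\le F(u)$. These points lie in $\Delta$ because $F(u)\le u$. This completes the proof of Theorem 1. ∎

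## 6. The boundary problem: proof of Theorem 3

**Necessity.** By Section 3, it remains to show that $\Omega(X)$ is $F_\sigma$. For an integer $C\ge1$, let $\Omega_C$ be the set of $(u,v)$ such that $\|Mf\|_{p,r}\le C\|f\|_{p,q}$ for all bounded $f\ge0$ vanishing outside a set of finite measure.

For such $f$ we have $\hat f\in\ell^1$, so the right side is continuous in $u$. The left side is a supremum of norms of finite sequences, so it is lower semicontinuous in $v$. Hence $\Omega_C$ is closed. Monotone convergence, applied to $\min(f,n)\mathbf 1_{\{f>1/n\}}$, gives $\Omega(X)=\bigcup_C\Omega_C$.

**Sufficiency.** A one-point space gives $[0,1]^2$, and Lemma 5 with $h_i\equiv i$ gives $\emptyset$. Let $W=\bigcup_{n\ge1}K_n\subset\Delta$ be nonempty, convex and monotone, with each $K_n$ compact. Put $Q=[0,\infty)\times(-\infty,0]$, and let $D\subset\mathbb R^3$ be the closure of
$$\operatorname{conv}\Big(\bigcup_nK_n\times\{n\}\Big)+\big(Q\times[0,\infty)\big).$$
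Then $D$ is the epigraph of a lower semicontinuous convex function $\Phi\colon\mathbb R^2\to[1,\infty]$ that is finite on $W$.

We claim that $\Phi=\infty$ on $\Delta\setminus W$. Let $(z,\tau)\in D$ with $z\in\Delta$. By Carathéodory's theorem, four points suffice for convex combinations in $\mathbb R^3$. So $(z,\tau)$ is a limit of points
$$\sum_{i=1}^4\theta_i\,(z_i,n_i)+e,\qquad\theta_i\ge0,\quad\sum_i\theta_i=1,\quad z_i\in K_{n_i},\quad e\in Q\times[0,\infty).$$
Along a subsequence, all $\theta_i$ and $z_i$ converge, and each $n_i$ is constant or tends to $\infty$. In the first case $\lim z_i\in W$. In the second case $\theta_i\to0$, because $\theta_in_i$ stays bounded. By convexity, $\sum\theta_iz_i$ tends to a point of $W$. Thus $z\in W+Q$, and $z\in W$ by monotonicity. This proves the claim.

A proper lower semicontinuous convex function is the supremum of its affine minorants [Ro, Theorem 12.1]. Countably many minorants $h$ suffice for $\Phi$, since the open cover of $\mathbb R^3\setminus D$ by the sets $\{\tau<h(z)\}$ has a countable subcover. Each minorant is bounded above on a translate of $Q$, so it is admissible. Lemma 5 now gives a space with $\Omega(X)=W$. ∎

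Theorem 3 contains the four variants with strict and nonstrict inequalities in [K1, Theorem 2], since those regions are convex, monotone and $F_\sigma$. It also shows that, when the boundary is (1) with $F$ strictly concave, the possible sets $\{u\in(\delta,1):(u,F(u))\in\Omega(X)\}$ are exactly the $F_\sigma$ subsets of $(\delta,1)$.

## 7. Remark on the convention (S)

We used (S) only in §3.2. Marczewski and Sikorski [MS] proved that, if there is no real-valued measurable cardinal, every finite Borel measure on a metric space is concentrated on its support. Applied to balls, this makes (S) automatic.

If a measurable cardinal exists, Theorem 1(a) is false without (S). Take a set with a $\{0,1\}$-valued probability measure that is defined on all subsets and vanishes on points. For $k\ge1$, let $A_k$ and $B_k$ be disjoint copies of it, with masses $2^{-k}$ and $2^{-k}k^{-p/2}$. Put distinct points at distance $1$ if both lie in $A=\bigcup A_k$, or if one lies in $A_k$ and the other in $B_k$. Put them at distance $2$ otherwise.

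Every ball is a null singleton, or is $\{x\}\cup A_k$ with center $x\in B_k$, or contains $A$. Every function $f\ge0$ is a.e. equal to a constant $a_k2^{k/p}$ on $A_k$. So $Mf$ differs by at most $\|f\|_1$ from $\sum_k a_k2^{k/p}\mathbf 1_{B_k}$.

By Lemma 4 and (2), $M$ is bounded exactly when $(a_k)\mapsto(k^{-1/2}a_k)$ is bounded from $\ell^q$ to $\ell^r$. Hence $\Omega(X)=\{v<u+\tfrac12\}$, whose boundary is not of the form (1).
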